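\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Uniqueness and stability of breather solutions\\ of the discrete $p$-Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
James and Starosvetsky proved that the discrete $p$-Schr\"odinger (DpS) equation has a site-centered and a bond-centered breather for every $p>2$. By reducing the stationary equation to a concave map on an interval, we show that each of them is unique among single-humped solutions with its symmetry. For all $p$ outside a discrete subset of $(2,4)$, we prove in addition that both breathers are nondegenerate, that there are finitely many single-humped solutions up to translation, and that one of these is orbitally stable. For the Hertzian exponent $p=5/2$ and for all real $p\geq 4$, the bond-centered breather is orbitally stable and the site-centered breather is unstable. For $p\geq4$ there is no other single-humped solution, and the bond-centered breather is the unique ground state.
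\end{abstract}

\section{Introduction and main results}

The subject of this paper is the discrete $p$-Schr\"odinger (DpS) equation
\begin{equation}\label{dps}
i\frac{d}{dt}\phi_n=(\Delta_p\phi)_n:=P(\phi_{n+1}-\phi_n)-P(\phi_n-\phi_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
where $p>2$ and $P(z)=z|z|^{p-2}$. It defines a global flow on $\ell_2(\mathbb Z)$, which conserves the norm $\|\phi\|$ and the energy
\[
H(\phi)=\frac2p\sum_{n}|\phi_{n+1}-\phi_n|^p .
\]
Equation (\ref{dps}) was derived in \cite{James}, and justified in \cite{BDJ}, as an amplitude equation for Newton's cradle. Hertz's law of contact between spheres gives $p=5/2$.

Breathers of frequency $\Omega>0$ have the form $\phi_n=\Omega^{1/(p-2)}a_ne^{i\Omega t}$, where $a$ is a real sequence tending to $0$ at infinity and solving
\begin{equation}\label{stat}
-a_n=(\Delta_pa)_n,\qquad n\in\mathbb Z .
\end{equation}
By scale invariance we may take $\Omega=1$. We call such a solution \emph{single-humped} if $u_n=(-1)^na_n$ is positive and unimodal, i.e.\ nondecreasing up to some index and nonincreasing afterwards. Translations are understood to act on $u$.

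The main theorem of James and Starosvetsky \cite{JS} provides, for every $p>2$, two single-humped solutions with the symmetries
\begin{equation}\label{sym}
a^1_n=a^1_{-n}\quad\mbox{(site-centered)},\qquad a^2_n=-a^2_{1-n}\quad\mbox{(bond-centered)}.
\end{equation}
Their proof shows that the stable and unstable manifolds of a planar map intersect. It does not count the intersections or decide whether they are transverse, and stability is studied numerically in \cite{JS,JKC}. Our first result adds uniqueness on the whole range of exponents.

\begin{theorem}\label{thm1}
For every $p>2$, equation (\ref{stat}) has exactly one single-humped solution with each of the two symmetries (\ref{sym}).
\end{theorem}

A solution $a$ is \emph{nondegenerate} if the linearization of (\ref{stat}) at $a$ is invertible on real $\ell_2$ sequences. It is \emph{orbitally stable} if for every $\varepsilon>0$ there is $\delta>0$ such that
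\[
\|\phi(0)-a\|<\delta\quad\Longrightarrow\quad\sup_{t}\,\inf_{\theta\in\mathbb R}\|\phi(t)-e^{i\theta}a\|<\varepsilon .
\]
No translation is allowed in this definition, so a stable breather stays pinned for all times. A \emph{ground state} is a maximizer of $H(\phi)/\|\phi\|^p$ on $\ell_2\setminus\{0\}$.

\begin{theorem}\label{thm2}
There is a set $E\subset(2,4)\setminus\{5/2\}$, with no accumulation point in $(2,\infty)$, such that the following holds for all $p\in(2,\infty)\setminus E$.
\begin{itemize}
\item[i)] The solutions $a^1$ and $a^2$ are nondegenerate.
\item[ii)] Up to translation, (\ref{stat}) has finitely many single-humped solutions.
\item[iii)] Ground states exist, and each of them is a complex multiple of an orbitally stable single-humped solution.
\end{itemize}
\end{theorem}

Part i) yields infinitely many further breathers (corollary \ref{multi}). The next result identifies the stable solution.

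\begin{theorem}\label{thm3}
Let $p=5/2$ or $p\geq4$. Then $a^2$ is orbitally stable, whereas $a^1$ is linearly and orbitally unstable.

If $p\geq4$, then $a^1$ and $a^2$ are the only single-humped solutions up to translation, and the ground states are exactly the nonzero multiples of the translates of $a^2$. In particular, at equal norm the two breathers have different energies, i.e.\ the Peierls--Nabarro barrier does not vanish.
\end{theorem}

The map approach of \cite{JS} goes back to Flach \cite{Flach} and to Qin and Xiao \cite{QX}. The closest later work known to us concerns Fermi--Pasta--Ulam lattices, where (\ref{stat}) with an even integer $p\geq4$ describes breather profiles for a homogeneous potential. For Fermi--Pasta--Ulam lattices, Yoshimura \cite{Y} proved spectral stability of the bond-centered (Page) mode and spectral instability of the site-centered (Sievers--Takeno) mode. Yoshimura and Doi \cite{YD} constructed both modes, and multi-pulse breathers, on the infinite lattice. For even $p$, the linear part of theorem \ref{thm3} and corollary \ref{multi} thus have counterparts in these works. We know of no earlier proof of global uniqueness, of nondegeneracy for $p<4$, or of stability for all times in the Hertzian case. The long-lived breathers of Newton's cradle obtained in \cite{BDJ} are controlled on finite time intervals.

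Our proofs start from the force variables of \cite{JS}. We show that the stable manifold is the graph of a convex function up to its first fold (section \ref{s2}). Convexity of invariant curves has been used before for homoclinic points of smooth area-preserving maps, see Fontich \cite{Fontich}. Here it turns the classification of single-humped solutions into a problem on one concave function $g$ (section \ref{s3}). Two values of $g'$ then decide nondegeneracy and stability. Because the breathers decay doubly exponentially, the usual proof of analytic dependence on $p$ breaks down. We prove quasianalytic dependence instead, which is enough to make $E$ discrete. Section \ref{s4} derives the dynamical statements by the classical energy and compactness methods \cite{GSS,CL,W}. The case $p=5/2$ rests on a few inequalities between rational numbers, listed in the appendix.

\section{A concave map associated with the stationary DpS equation}\label{s2}

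\subsection{Force variables}

Set $\alpha=p-1$, $\beta=1/\alpha$ and $(Bu)_n=u_n+u_{n+1}$, so that $(B^*x)_n=x_n+x_{n-1}$. With $u_n=(-1)^na_n$, equation (\ref{stat}) reads
\begin{equation}\label{equ}
u=B^*P(Bu).
\end{equation}
The formulas $x=P(Bu)$ and $u=B^*x$ define a bijection between positive solutions of (\ref{equ}) and positive solutions of
\begin{equation}\label{eqx}
x_{n+1}+x_{n-1}=f(x_n),\qquad f(x)=x^\beta-2x .
\end{equation}
Since $(Bu)_{n+1}-(Bu)_n=u_{n+2}-u_n$, the operator $B$ preserves unimodality, and so does $B^*$. Single-humped solutions therefore correspond to positive unimodal solutions of (\ref{eqx}) tending to $0$.

The function $f$ is strictly concave, and $f(x)\geq2x$ exactly on $[0,\kappa]$, where $\kappa=4^{-\alpha/(\alpha-1)}$.

\subsection{The stable manifold up to its first fold}

\begin{lemma}\label{lgamma}
There exist $c\geq\kappa$, $b\in(0,c)$ and an increasing convex homeomorphism $\gamma:[0,c]\to[0,b]$ with the following properties. The function
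\[
g=f-\gamma
\]
is strictly concave on $[0,c]$, has maximum $g(b)=c$, and satisfies $g\circ\gamma=\mathrm{Id}$. Moreover $\gamma(x)/x^\alpha$ is nondecreasing.
\end{lemma}

\begin{proof}
Start from $\gamma_0=0$ on $[0,\infty)$ and $c_0=\infty$. Suppose $\gamma_k$ is continuous, convex and nondecreasing on $[0,c_k]$, with $\gamma_k(0)=0$. Then $g_k=f-\gamma_k$ is strictly concave and $g_k'(0^+)=+\infty$. Put
\[
c_{k+1}=\max g_k,\qquad \gamma_{k+1}(x)=\min\{y:\ g_k(y)\geq x\},\quad 0\le x\le c_{k+1}.
\]
The function $\gamma_{k+1}$ inverts the increasing branch of $g_k$, so it is again continuous, convex and increasing. By induction, $c_{k+1}\leq c_k$ and $\gamma_{k+1}\geq\gamma_k$ on $[0,c_{k+1}]$. Since $f(x)\geq2x$ on $[0,\kappa]$, another induction gives
\begin{equation}\label{apriori}
c_k\geq\kappa,\qquad\gamma_k(x)\leq x\ \mbox{ on }[0,\kappa].
\end{equation}

Let $c=\lim c_k$ and $\gamma=\lim\gamma_k$ on $[0,c]$. We have $\gamma\leq c$ because $\gamma_{k+1}\le c_k$. Being convex and lower semicontinuous, $\gamma$ is continuous, and the convergence is uniform by Dini's theorem. Passing to the limit in $g_k\circ\gamma_{k+1}=\mathrm{Id}$ and $g_k\leq c_{k+1}$ gives $g\circ\gamma=\mathrm{Id}$ and $g\leq c$. Hence $\gamma$ is injective and $g$ is maximal at $b:=\gamma(c)$.

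Suppose $b=c$. Then $f(c)=2c$, so $c=\kappa$, and the left derivatives of $\gamma$ and $g$ at $c$ are reciprocal. Their sum is then at least $2$, whereas $f'(\kappa)=4\beta-2<2$. Thus $b<c$.

Finally, $g\circ\gamma=\mathrm{Id}$ gives $\gamma(x)^\beta/x=1+2\gamma(x)/x+\gamma(\gamma(x))/x$, which is nondecreasing by convexity.
\end{proof}

We note that $\gamma(x)\leq(b/c)x$ and $\gamma'(0^+)=0$. By (\ref{apriori}) and convexity, all slopes of $\gamma_k$ and $\gamma$ on $[0,\kappa/2]$ are at most $2$.

\subsection{Dependence on the exponent}

The iterates $\gamma^n(x)$ behave like $\exp(-C\alpha^n)$, which is unbounded in $n$ for nonreal $\alpha$. We therefore truncate the lattice at $N$ sites and complexify $\alpha$ only within distance $O(1/N)$.

Let $m_k=(\log(k+e))^k$. Denote by $\mathcal Q$ the class of smooth functions $F$ of real variables which satisfy, on each compact subset of their domain,
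\[
|\partial^jF|\leq C^{|j|+1}\,j!\,m_{|j|}\qquad\mbox{for all multi-indices }j .
\]
The sequence $m_k$ is logarithmically convex and $m_{k+1}/m_k=O(\log k)$, so $\sum m_k/((k+1)m_{k+1})=\infty$. We use the following standard properties of such Denjoy--Carleman classes \cite[section 4]{BM}. The class $\mathcal Q$ contains the analytic functions and is closed under differentiation and composition. The implicit function theorem holds in $\mathcal Q$. A function of $\mathcal Q$ on a connected open set vanishes identically if its Taylor series vanishes at one point. In one variable, a nonzero function of $\mathcal Q$ on an interval thus has isolated zeros.

\begin{lemma}\label{lreg}
The set $U=\{(x,\alpha):\alpha>1,\ 0<x<c(\alpha)\}$ is open, and $\gamma$ is of class $\mathcal Q$ on $U$.
\end{lemma}

\begin{proof}
Fix $\bar\alpha>1$. We first work near $(e^{\bar\zeta},\bar\alpha)$, with $\bar\zeta$ large and negative. Let $S$ be the real square of center $(\bar\zeta,\bar\alpha)$ and half-side $\eta$. Let $D_N\subset\mathbb C^2$ be the union of the polydiscs of radius $\eta/N$ centered on $S$. For $(\zeta,\alpha)\in D_N$ and $\theta$ in the open unit ball of complex $\ell_\infty(\mathbb N)$, define
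\[
\zeta_0=\zeta,\qquad\zeta_n=\alpha(\zeta_{n-1}+\theta_n),\qquad T_N(\theta)_n=\log(1+2r_n+r_nr_{n+1}),
\]
where $r_n=e^{\zeta_n-\zeta_{n-1}}$ for $n\leq N$ and $r_n=0$ for $n>N$.

Choose $\eta$ so small, independently of $N$ and $\bar\zeta$, that on $D_N$ we have $\mathrm{Re}\,\alpha\geq q>1$ and $|\arg((\alpha-1)\alpha^{n-1})|\leq\pi/4$ for $n\leq N$. From $\zeta_n=\alpha^n(\zeta+\sum_{j\leq n}\alpha^{1-j}\theta_j)$ we obtain
\[
\zeta_n-\zeta_{n-1}=\alpha^{n-1}\big((\alpha-1)\bar\zeta+O(1)\big)
\]
uniformly. For $\bar\zeta$ negative enough it follows that $|r_n|\leq\exp(-4q^{n-1})$. Then $T_N$ maps the unit ball holomorphically into the ball of radius $1/10$. By Cauchy's estimate it is a $1/5$-contraction of the ball of radius $1/2$, and its fixed point $\theta^N$ is holomorphic on $D_N$. The maps $T_{N+1}$ and $T_N$ differ only through $r_{N+1}$, so
\[
\|\theta^{N+1}-\theta^N\|_\infty\leq C\exp(-4q^N)\quad\mbox{on }D_{N+1}.
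\]
Let $\Theta=\lim_N\theta^N_1$ on $S$. Applying Cauchy's estimates to the telescoping series gives, for $|j|=k$,
\[
|\partial^j\Theta|\leq C\,j!\,\eta^{-k}\sum_{N\geq0}(N+1)^k\exp(-4q^N).
\]
If $q^N\leq k^2$, then $N+1\leq C\log(k+e)$. Otherwise $k\log(N+1)\leq q^{N/2}\log(N+1)\leq q^N+C$. The sum is therefore at most $C^{k+1}m_k$, and $\Theta\in\mathcal Q$.

For real parameters put $x_n=e^{\zeta_n}$ for $0\le n\leq N$, with $\theta=\theta^N$, and $x_{N+1}=0$. This sequence decreases, and the fixed point equation is (\ref{eqx}) for $1\leq n\leq N$. If $\bar\zeta$ is negative enough, then $x_0\leq\kappa/2$ and $f'(x_0)>2$, so every $g_k$ increases on $[0,x_0]$. Starting from $n=N$, we find $x_n=\gamma_{N-n+1}(x_{n-1})$. Letting $N\to\infty$ yields $\gamma(e^\zeta)=e^{\alpha(\zeta+\Theta)}$. The lemma thus holds near $(x,\bar\alpha)$ for all small $x$.

Now let $x<c(\bar\alpha)$ and suppose it holds near $(y,\bar\alpha)$, where $y=\gamma(x)<b$. Since $g'(y)>0$, the implicit function theorem gives a local inverse of $g$ of class $\mathcal Q$ near $(x,\bar\alpha)$. This inverse takes values where $g'>0$. Hence it equals $\gamma$, and its domain lies in $U$. Since $\gamma^n(x)\to0$, finitely many such steps reach any $x<c(\bar\alpha)$.
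\end{proof}

In particular $g'(b)=0$, and $\gamma'(x)=1/g'(\gamma(x))$ for $0<x<c$.

\section{Single-humped homoclinic solutions}\label{s3}

\subsection{Classification and uniqueness}

The ratio $g(x)/x$ is strictly decreasing, with $g(b)>b$ and $g(c)<c$. So $g$ has a unique positive fixed point $x_*$, and $b<x_*<c$. Define
\[
h(y)=f(g(y))-2y,\qquad 0<y\leq x_* .
\]

\begin{lemma}\label{lclass}
Let $x$ be a positive unimodal solution of (\ref{eqx}) tending to $0$, with maximum $x_0$. Then
\begin{equation}\label{tails}
x_{\pm(n+1)}=\gamma(x_{\pm n})\quad(n\geq1),\qquad x_0=g(x_1)=g(x_{-1}).
\end{equation}
Up to reflection, $x$ is determined by $y=x_1$, and one of the following holds:
\begin{itemize}
\item[i)] $x_{-1}=y\in(0,x_*]$ and $h(y)=0$;
\item[ii)] $x_{-1}=\gamma(x_0)$, $y\in(b,x_*]$ and $g(g(y))=y$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $n$ put $d_n=x_{n+1}-\gamma(x_n)$. Equation (\ref{eqx}) reads $g(x_n)=x_{n-1}+d_n$, so $d_{n-1}=\gamma(x_{n-1}+d_n)-\gamma(x_{n-1})$. As $\gamma'(0^+)=0$, we get $|d_{n-1}|\leq|d_n|/2$ for large $n$. Since $d_n\to0$, this forces $d_n=0$ for large $n$.

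If $x_{n+1}=\gamma(x_n)$, then $x_{n-1}=g(x_n)$. If also $x_n\leq b$, then $x_n=\gamma(x_{n-1})$. The sequence cannot decrease on all of $\mathbb Z$, so there is a largest $m$ with $x_m>b$, and $x_{n+1}=\gamma(x_n)$ for all $n\geq m$.

Suppose $m\geq2$. Then $x_{m-2}\geq x_{m-1}=g(x_m)\geq x_m>b$. This gives $x_m\leq x_*$. As $g$ decreases on $[b,c]$, we deduce $x_{m-1}\geq x_*$ and $g(x_{m-1})\leq x_*$. Since $\gamma\leq b<x_m$,
\[
x_{m-2}=g(x_{m-1})+\gamma(x_{m-1})-x_m<x_*\leq x_{m-1},
\]
a contradiction. So $m\leq1$, and the same argument on the left proves (\ref{tails}).

From $g(x_{\pm1})\geq x_{\pm1}$ we get $x_{\pm1}\leq x_*$. If $x_1=x_{-1}$, equation (\ref{eqx}) at $n=0$ gives i). Otherwise, after a reflection, $x_{-1}<b<x_1$. Then $x_{-1}=\gamma(x_0)$, and (\ref{eqx}) at $n=0$ gives $x_1=g(x_0)$, which is ii).
\end{proof}

\begin{lemma}\label{lh}
The function $h$ has exactly one zero $y_*$. Moreover $y_*<x_*$ and $h'(y_*)<0$.
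\end{lemma}

\begin{proof}
We have $h>0$ near $0$ and $h(x_*)=\gamma(x_*)-x_*<0$. It is therefore enough to show that $h'(y)<0$ at every zero $y$. Put $x=g(y)>y$. Then $f(x)=2y$ and
\[
h'(y)=f'(x)g'(y)-2,\qquad -2<f'(x)<f(x)/x=2y/x .
\]
If $y\leq b$, then $0\leq g'(y)<g(y)/y=x/y$, so $f'(x)g'(y)<2$. If $y>b$, then $g(x)=2y-\gamma(x)>y$, and concavity gives
\[
0>g'(y)>\frac{g(x)-g(y)}{x-y}>-1 .
\]
Again $f'(x)g'(y)<2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
In force variables the bond-centered symmetry reads $x_n=x_{-n}$. After a shift by one site, the site-centered symmetry reads $x_n=x_{1-n}$. In both cases $x_0$ is a maximum. By lemmas \ref{lclass} and \ref{lh}, the only candidates are
\begin{equation}\label{sols}
x^1_n=x^1_{1-n}=\gamma^{n-1}(x_*);\qquad x^2_0=g(y_*),\quad x^2_{\pm n}=\gamma^{n-1}(y_*)\qquad(n\geq1).
\end{equation}
Both sequences are positive, unimodal, tend to $0$ and solve (\ref{eqx}).
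\end{proof}

\subsection{Two indices and the linearized equation}

We attach to $a^1$ and $a^2$ the numbers
\[
\sigma_1=1+g'(x_*),\qquad\sigma_2=g'(y_*).
\]
Fix $i\in\{1,2\}$ and write $x=x^i$, $u=B^*x$. The linearization of (\ref{equ}) at $u$ is $I-\alpha A$, where
\[
A=B^*WB,\qquad W=\mathrm{diag}(x_n^{1-\beta}).
\]
The operator $A$ is compact, self-adjoint and nonnegative on $\ell_2$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be its eigenvalues.

\begin{lemma}\label{lspec}
The eigenvalue $\lambda_1=1$ is simple, with eigenvector $u$. The numbers $1-\alpha\lambda_2$ and $\sigma_i$ have the same sign. If $\sigma_i\neq0$, then $a^i$ is nondegenerate.
\end{lemma}

\begin{proof}
The matrix $A$ is nonnegative and irreducible, and $Au=u>0$. The first claim follows from the Perron--Frobenius theorem.

The Jacobi matrix $\tilde A=W^{1/2}BB^*W^{1/2}$ has the same nonzero eigenvalues as $A$. It commutes with the reflection that fixes $x$, so it preserves the even and odd sequences for that reflection. On odd sequences, identified with $\ell_2(\mathbb N)$, it is again nonnegative and irreducible. Its largest eigenvalue $\mu<1$ there has an eigenvector $\omega$ with $\omega_n>0$ for $n\geq1$.

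The even sequences vanishing at $n=0$ form a hyperplane of the even subspace. Changing their sign on the left half-line makes them odd, and changes neither their norm nor the quadratic form of $\tilde A$. By the min-max principle, the second even eigenvalue is at most $\mu$. Hence $\lambda_2=\mu$.

Let $\xi$ be the odd sequence with $\xi_1=1$ and $\xi_{n+1}=\gamma'(x_n)\xi_n$ for $n\geq1$. It is positive for $n\geq1$ and summable. Put $L=\beta W^{-1}-BB^*$. For $n\geq1$,
\[
(L\xi)_n=f'(x_n)\xi_n-\xi_{n+1}-\xi_{n-1}=g'(x_n)\xi_n-\xi_{n-1}.
\]
This vanishes for $n\geq2$. It equals $\sigma_i$ for $n=1$, because $\xi_0=-1$ if $i=1$ and $\xi_0=0$ if $i=2$. The sequence $\chi=W^{1/2}\omega$ satisfies $BB^*\chi=\lambda_2W^{-1}\chi$. Pairing it with $L\xi$ gives
\[
\sigma_i\chi_1=(\beta-\lambda_2)\sum_{n\geq1}x_n^{\beta-1}\xi_n\chi_n ,
\]
which proves the second claim.

Suppose $I-\alpha A$ is not invertible. Then $L\chi=0$ has a nonzero solution in $\ell_2$, which we may take even or odd. Its Wronskian with $\xi$ is constant for $n\geq1$ and tends to $0$. So we may assume $\chi_n=\xi_n$ for $n\geq1$, and then $\chi_0=g'(x_1)$. If $\chi$ is even, we get $g'(x_*)=1$ for $i=1$ and $h'(y_*)=0$ for $i=2$. Both are impossible. So $\chi$ is odd, which means $\sigma_i=0$.
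\end{proof}

\subsection{The case $p\geq4$}

\begin{lemma}\label{llarge}
If $\alpha\geq3$, then $\sigma_1<0<\sigma_2$ and $g(g(y))<y$ for all $y\in[b,x_*)$.
\end{lemma}

\begin{proof}
Let $R=\gamma(x_*)/x_*$. Then $x_*^{\beta-1}=3+R$, and $\gamma'(x_*)\geq\alpha R$ because $\gamma(x)/x^\alpha$ is nondecreasing. Hence
\[
\sigma_1=\beta(3+R)-1-\gamma'(x_*)\leq(\beta-\alpha)R<0 .
\]
So $g\circ g-\mathrm{Id}$ is negative just to the left of $x_*$. It suffices to show that it has no zero in $[b,x_*)$. Indeed, we then have $h(b)=g(c)-b<0$, hence $y_*<b$ and $\sigma_2>0$.

Suppose that $y\in[b,x_*)$ is such a zero. Put $x=g(y)>y$ and $z=\gamma(x)\leq y$. Write $y=t^\alpha x$, $z=s^\alpha x$ and $V=x^{\beta-1}$, so that $0<s\leq t<1$. The relations $g(x)=y$ and $g(y)=g(z)=x$ give
\[
V=2+t^\alpha+s^\alpha,\qquad Vt=1+2t^\alpha+\gamma(y)/x,\qquad Vs\geq1+2s^\alpha .
\]
Lemma \ref{lgamma} gives $\gamma(y)/x\leq s^\alpha t^{\alpha^2}\leq s^\alpha t^9$. Therefore
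\begin{equation}\label{e1}
s>\frac1{2+t^3},\qquad 0<s^\alpha(t-t^9)\leq\Psi_\alpha(t):=1-2t+(2-t)t^\alpha .
\end{equation}

We claim that for $t\geq0.55$ the second inequality remains true with $\alpha$ replaced by $3$, that is,
\begin{equation}\label{e2}
s^3(t-t^9)\leq(1-t)^3(1+t).
\end{equation}
To see this, write it as $(2t-1)t^{-\alpha}+(t-t^9)(s/t)^\alpha\leq2-t$. For fixed $s,t$ the left side is convex in $\alpha$. We have $s^3\log(t/s)\leq t^3/(3e)<t^3/8$ and $t-t^9\leq8t\log(1/t)$. So its derivative at $\alpha=3$ is at least $t^{-3}(2t-1-t^4)\log(1/t)$, which is nonnegative on $[0.55,1]$. This proves (\ref{e2}).

\emph{Case $t\geq0.7$.} By (\ref{e1}) and (\ref{e2}),
\[
t(1+t^2)(1+t^4)<(1-t)^2(2+t^3)^3 .
\]
On $[0.7,1]$ the left side increases and the right side decreases. At $t=0.7$ the left side exceeds $1.29$ and the right side is below $1.16$, a contradiction.

\emph{Case $t<0.7$.} We use repeatedly that $\alpha\tau^{\alpha-1}$ decreases in $\alpha\geq3$ when $0<\tau\leq0.7<e^{-1/3}$. Put $\rho=t^\alpha<0.343$ and $y'=\gamma(y)$. Then
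\[
y'/y\leq\rho^\alpha,\qquad (y')^{\beta-1}>y/y',\qquad \gamma'(y')\leq\frac{z}{x-y}\leq\frac{\rho}{1-\rho}<1 .
\]
Thus $1/\gamma'(y)=g'(y')>1/(\alpha\rho^\alpha)-3$. Since $\alpha\rho^{\alpha-1}\leq3\rho^2<0.353$, we obtain $\gamma'(y)<0.56\rho$.

Let $D$ be the mean of $\alpha\tau^{\alpha-1}$ over $[s,t]$, or its value at $t$ if $s=t$. The slope of $g$ between $z$ and $y$ is zero; if $z=y$, this means $g'(b)=0$. The corresponding slope of $x\mapsto x^\beta$ is $V/D$, so $V/D\leq2+\gamma'(y)$. Hence
\begin{equation}\label{e3}
1<\frac{2+\rho+s^\alpha}{2+0.56\rho}<D\leq\min\big(\alpha t^{\alpha-1},\ t^2+ts+s^2\big).
\end{equation}
In particular $3t^2>1$, so $t>0.577$.

If $\alpha\geq4$, then (\ref{e3}) gives $4t^3>1$, so $t>0.6$. The function $\Psi_4$ is convex on $[0,1]$, with $\Psi_4(0.6)<0=\Psi_4(1)$. So $\Psi_\alpha(t)\leq\Psi_4(t)<0$, contradicting (\ref{e1}).

If $3\leq\alpha\leq4$, then (\ref{e3}) gives $\rho>t/\alpha>0.144$, and (\ref{e1}) gives $s^\alpha>2.343^{-4}>0.033$. Inserting these bounds in (\ref{e3}) yields $D>1.04$. On the other hand, the concave function $t-t^9-0.36(1+t)$ is positive at $0.577$ and at $0.7$, so (\ref{e2}) gives $s<1.41(1-t)$. Then
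\[
D<t^2+1.41\,t(1-t)+1.41^2(1-t)^2 .
\]
The right side is convex in $t$, and is below $1.04$ at $0.577$ and at $0.7$. This contradiction ends the proof.
\end{proof}

\subsection{Nondegeneracy for general exponents}

Define $E=\{p>2:\ \sigma_1\sigma_2=0\}$.

\begin{proof}[Proof of theorem \ref{thm2}, i) and ii)]
Since $g'(x_*)<0$ and $h'(y_*)<0$, lemma \ref{lreg} and the implicit function theorem show that $x_*$ and $y_*$ are of class $\mathcal Q$ in $\alpha\in(1,\infty)$. So are $\sigma_1$ and $\sigma_2$. By lemma \ref{llarge} they do not vanish for $\alpha\geq3$. Hence $E\subset(2,4)$, and $E$ has no accumulation point in $(2,\infty)$. Lemma \ref{lhertz} of the appendix gives $5/2\notin E$. Part i) follows from lemma \ref{lspec}.

By lemmas \ref{lclass} and \ref{lh}, part ii) follows if $g\circ g-\mathrm{Id}$ has finitely many zeros in $(b,x_*]$. This function is of class $\mathcal Q$ on an open interval containing $(b,x_*]$. Its derivative at $x_*$ is nonzero because $\sigma_1\neq0$. So its zeros can accumulate only at $b$. In that case $g(c)=b$, hence $h(b)=0$ and $\sigma_2=g'(b)=0$, which is excluded.
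\end{proof}

Nondegeneracy allows the usual gluing of distant pulses.

\begin{corollary}\label{multi}
Let $p\notin E$ and $\varepsilon>0$. There exists $N$ with the following property. For any family of integers $n_j$ at mutual distance at least $N$, any $i_j\in\{1,2\}$ and any choice of signs, (\ref{stat}) has a solution within $\varepsilon$ of $\sum_j\pm a^{i_j}_{n-n_j}$ in $\ell_\infty$. If the family is finite, this solution tends to $0$ at infinity.
\end{corollary}

\begin{proof}
The operators $A$ are compact on $\ell_\infty$ and map it into $\ell_2$, so $I-\alpha A$ is invertible on $\ell_\infty$ for $i=1,2$. Truncate each pulse to $|n-n_j|\leq N/4$, and let $\bar u$ be their sum in staggered variables. The map $F(u)=u-B^*P(Bu)$ satisfies $\|F(\bar u)\|_\infty\to0$ as $N\to\infty$, uniformly in the family. The matrix $DF(\bar u)$ is block diagonal. Each nontrivial block, extended by the identity, is close in norm to a translate of one of the operators $I-\alpha A$. So $DF(\bar u)^{-1}$ is uniformly bounded. As $DF$ is uniformly continuous on bounded sets, $u\mapsto u-DF(\bar u)^{-1}F(u)$ is a contraction of a small ball around $\bar u$ for large $N$. For a finite family it preserves the sequences tending to $0$.
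\end{proof}

\section{Breather stability}\label{s4}

Setting $\phi_n=(-1)^ne^{it}\psi_n$ transforms (\ref{dps}) into
\begin{equation}\label{rot}
i\dot\psi=\psi-B^*P(B\psi).
\end{equation}
A breather becomes a circle of equilibria $\{e^{i\theta}u\}$.

\subsection{Stability criterion}

\begin{lemma}\label{lstab}
Let $p>2$. If $\sigma_i>0$, then $a^i$ is orbitally stable. If $\sigma_i<0$, then the linearization of (\ref{rot}) has a real positive eigenvalue, and $a^i$ is orbitally unstable.
\end{lemma}

\begin{proof}
Write $\psi=u+v+iw$ with $v,w$ real. For $K>0$, the functional
\[
\Lambda(\psi)=\tfrac12\|\psi\|^2-\tfrac1p\|B\psi\|_p^p+K(\|\psi\|^2-\|u\|^2)^2
\]
is conserved, phase invariant and $C^2$ on $\ell_2$. It has a critical point at $u$, with Hessian
\[
\langle(I-\alpha A)v,v\rangle+8K\langle u,v\rangle^2+\langle(I-A)w,w\rangle .
\]
Let $\sigma_i>0$ and $8K\|u\|^2>\alpha-1$. By lemma \ref{lspec}, this form is coercive on the subspace $\langle w,u\rangle=0$. That condition holds once $\psi$ is multiplied by the phase which minimizes its distance $d(\psi)$ to $u$. Hence $\Lambda(\psi)-\Lambda(u)\geq C^{-1}d(\psi)^2$ when $d(\psi)$ is small. Conservation of $\Lambda$ and continuity in time give orbital stability.

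Let now $\sigma_i<0$, so that $\beta<\lambda_2<1$. The linearization of (\ref{rot}) is the bounded operator
\[
J(v,w)=\big((I-A)w,\ -(I-\alpha A)v\big).
\]
On an eigenspace of $A$ with eigenvalue $\lambda$, it has the eigenvalues $\pm\sqrt{(1-\lambda)(\alpha\lambda-1)}$. Since $J^2$ acts as $(I-A)(\alpha A-I)$ on each component, the spectrum of $J$ off the imaginary axis is a finite nonempty set of real eigenvalues. Let $\nu>0$ be the largest, with real eigenvector $Y_0$.

Put $\delta=\min(1,\alpha-1)$. The nonlinear remainder $\mathcal N$ has Lipschitz constant $O(r^\delta)$ on the ball of radius $r$, and $\|e^{tJ}\|\leq Ce^{(1+\delta/2)\nu t}$ for $t\geq0$. For small $\varepsilon>0$, the equation
\[
Y(t)=\varepsilon e^{\nu t}Y_0+\int_{-\infty}^te^{(t-\tau)J}\mathcal N(Y(\tau))\,d\tau,\qquad t\leq0,
\]
is therefore solved by contraction in the norm $\sup_{t\leq0}e^{-\nu t}\|Y(t)\|$. This yields a nonconstant solution of (\ref{rot}) tending to $u$ as $t\to-\infty$. At $t=0$ it lies at positive distance from the circle of equilibria, so $a^i$ is orbitally unstable.
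\end{proof}

\subsection{Ground states}

Let $M=\sup\{\|B\psi\|_p^p:\ \|\psi\|=1\}$.

\begin{lemma}\label{lground}
For every $p>2$, each maximizing sequence for $M$ has a subsequence which converges in $\ell_2$ after translations. Every ground state is a complex multiple of a single-humped solution.
\end{lemma}

\begin{proof}
On the unit sphere, $\|B\psi\|_p^p\leq2^p\|\psi\|_\infty^{p-2}$. After translations, a subsequence therefore converges pointwise to a limit of squared norm $m\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $M\leq M(m^{p/2}+(1-m)^{p/2})$. So $m=1$ and the convergence is strong.

If $\psi$ is a maximizer, so is $|\psi|$, and $u=M^{-1/(p-2)}|\psi|$ solves (\ref{equ}) by the Lagrange multiplier rule. By (\ref{equ}), $u_n=0$ would imply $u_{n\pm1}=0$, so $u>0$. Equality in the triangle inequality then shows that $\psi$ has constant phase.

Suppose $u$ is not unimodal. Then for some $\tau>0$ the set $\{u>\tau\}$ has at least two components. So there are $j<k$ with $u_j,u_k\leq\tau<u_{j+1},u_{k+1}$. Reversing the block $u_{j+1},\dots,u_k$ preserves $\|u\|$ and changes $\|Bu\|_p^p$ by
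\[
(u_j+u_k)^p+(u_{j+1}+u_{k+1})^p-(u_j+u_{j+1})^p-(u_k+u_{k+1})^p .
\]
This is positive by strict convexity, which contradicts maximality.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}, iii)]
Let $\mathcal G$ be the set of maximizers, rescaled to have norm $M^{-1/(p-2)}$. We argue as in \cite{CL}. If the initial data of a sequence of solutions of (\ref{rot}) approach $\mathcal G$, then their normalized values at arbitrary times form a maximizing sequence. By lemma \ref{lground} these values approach $\mathcal G$. So $\mathcal G$ is stable as a set, for every $p>2$.

If $p\notin E$, part ii) shows that $\mathcal G$ consists of the translates of finitely many circles $\{e^{i\theta}u\}$. The distances between distinct circles are bounded below, because distant translates are almost orthogonal. By continuity in time, a solution starting near one circle stays near that circle.
\end{proof}

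\begin{proof}[Proof of theorem \ref{thm3}]
Lemmas \ref{llarge} and \ref{lhertz} give $\sigma_1<0<\sigma_2$, and lemma \ref{lstab} yields the first statement. For $p\geq4$, lemma \ref{llarge} leaves only $y=x_*$ in case ii) of lemma \ref{lclass}. So $a^1$ and $a^2$ are the only single-humped solutions up to translation. Ground states exist and are stable by theorem \ref{thm2}, hence they correspond to $a^2$ and not to $a^1$.
\end{proof}

\section{Discussion}

The two breathers of \cite{JS} are determined by their shape and symmetry for every $p>2$. Whenever the indices $\sigma_1$ and $\sigma_2$ are nonzero, their signs decide nonlinear stability. Since the indices are continuous, the first statement of theorem \ref{thm3} also holds for $p$ near $5/2$ and slightly below $4$.

We have not determined these signs on the rest of $(2,4)$, and we have not shown that $E$ is empty. The computations of \cite{JS} suggest that $\sigma_1<0<\sigma_2$ for all $p>2$. The difficulty is that the indices should be exponentially small as $p\to2$, like the Peierls--Nabarro barrier of the discrete nonlinear Schr\"odinger equation near its continuum limit \cite{JW}. The margins in the appendix show that they are already very small at $p=5/2$. It also remains open whether $a^2$ is the ground state in the Hertzian case.

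\appendix
\section*{Appendix. Signs of the indices for $p=5/2$}

\begin{lemma}\label{lhertz}
For $\alpha=3/2$ one has $\sigma_1<0<\sigma_2$.
\end{lemma}

\begin{proof}
Here $\kappa=1/64$, $f(v^3)=v^2-2v^3$ and $f'(v^3)=\frac2{3v}-2$. To a row $v_1>\dots>v_5>0$ we associate the numbers
\begin{align*}
\rho_n&=f(v_n^3)-v_{n-1}^3-v_{n+1}^3\quad(2\leq n\leq5),\\
G_n&=f'(v_n^3)-1/G_{n+1}\quad(1\leq n\leq4),
\end{align*}
with one of two conventions at the end of the row.

For an \emph{upper row} we take $v_6=v_5$ and $G_5=f'(v_5^3)-2$. We require $v_5^3\leq\kappa/2$, and $\rho_n>0$, $G_n>0$ for $2\leq n\leq5$. Then
\begin{equation}\label{up}
v_n^3<c,\qquad\gamma(v_n^3)\leq v_{n+1}^3,\qquad g'(v_n^3)\geq G_n\qquad(1\leq n\leq5).
\end{equation}
For $n=5$ this follows from $\gamma(x)\leq x$ and $\gamma'\leq2$ on $[0,\kappa/2]$. If it holds at rank $n\geq2$, then $g(v_n^3)>v_{n-1}^3$. So $v_{n-1}^3<c$ and $\gamma(v_{n-1}^3)\leq v_n^3$. By concavity, $\gamma'(v_{n-1}^3)=1/g'(\gamma(v_{n-1}^3))\leq1/G_n$, which gives (\ref{up}) at rank $n-1$. Note that (\ref{up}) implies $v_n^3<b$ for $n\geq2$.

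For a \emph{lower row} we take $v_6=0$ and $G_5=f'(v_5^3)$. We require $v_1^3<c$, $v_2^3<b$ and $\rho_n<0$ for $2\leq n\leq5$. Since $g$ increases on $[0,b]$, the same induction with reversed inequalities gives
\begin{equation}\label{low}
\gamma(v_n^3)\geq v_{n+1}^3,\qquad g'(v_n^3)\leq G_n\qquad(1\leq n\leq5).
\end{equation}

We use the following four rows, whose entries are exact decimal numbers.
\[
\begin{array}{l|lllll}
&v_1&v_2&v_3&v_4&v_5\\\hline
U_1&0.2932077&0.21792&0.116572&0.0416&0.01\\
L_1&0.2932077&0.2179187&0.1165695&0.04157&0.0085\\
U_2&0.262635&0.166658&0.073757&0.0205&0.003\\
L_2&0.262635&0.16665&0.0737&0.02&0.002
\end{array}
\]
The associated numbers are rational. Those we need are given below, rounded to the last digit shown.
\[
\begin{array}{l|rrrr}
&10^8\rho_2&10^8\rho_3&10^8\rho_4&10^8\rho_5\\\hline
U_1&7.8&0.84&148&2501\\
L_1&-1.7&-3.0&-22&-81\\
U_2&1.7&8.2&175&30\\
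L_2&-39&-518&-1632&-402
\end{array}
\]
\[
\begin{array}{l|lllll}
&G_5&G_4&G_3&G_2&G_1\\\hline
U_1&62.7&14.01&3.648&0.785&\\
L_1&76.431&14.02412&3.647743&0.7851028&-1.0000175\\
U_2&218.222&30.51574&7.005920&1.8574716&\phantom{-}0.000011
\end{array}
\]
Thus $U_1$ and $U_2$ are upper rows. Each $L_i$ lies below $U_i$, so it satisfies $v_1^3<c$ and $v_2^3<b$, and is a lower row.

Let $x=0.2932077^3$. Row $U_1$ gives
\[
g(x)-x\geq f(x)-0.21792^3-x>6\cdot10^{-8},
\]
so $x<x_*$. By concavity and row $L_1$, we get $\sigma_1<1+g'(x)\leq1+G_1<0$.

Let $y=0.262635^3$. Row $U_2$ gives $g'(y)>0$, so $y<b$. Row $L_2$ gives
\[
g(y)\leq f(y)-0.16665^3<0.0281173<0.304083^3 .
\]
Since $f$ increases on $[0,1/27]$,
\[
h(y)<f(0.304083^3)-2y<-10^{-7}.
\]
By lemma \ref{lh} we have $y_*<y<b$, hence $\sigma_2>0$.
\end{proof}

\end{document}
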